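\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\av}{\operatorname{av}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{On the critical exponent of semilinear generalized Tricomi equations with trapping metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $\p_t^2u-t^m\Delta_gu=|u|^p$, where $m\ge2$ and $g$ is any smooth metric on $\R^n$ $(n\ge2)$ that is Euclidean outside a compact set. We show that its critical exponent depends on the geometry in the compact set, and we determine the largest possible value,
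\[p_*=1+\frac{8}{(m+2)n+m}.\]
This is strictly larger than the Strauss-type exponent $p_{\crit}(m,n)$ of the flat equation. For every $g$, small compactly supported data give global solutions for all energy-subcritical $p\ge p_*$, the endpoint included. If the cut-off resolvent of $\Delta_g$ is not polynomially bounded, then for every $1<p<p_*$ generic smooth data lead to blowup at arbitrarily small amplitudes, and we find the sharp exponent of the lifespan. If the resolvent is polynomially bounded, global existence persists below $p_*$.
\end{abstract}

\section{Introduction}

The subject of this paper is the small data problem
\begin{equation}\label{eq}
\left\{\begin{aligned}
&\p_t^2u-t^m\Delta_gu=|u|^p,\qquad t\ge0,\ x\in\R^n,\\
&u(0,\cdot)=u_0,\quad \p_tu(0,\cdot)=u_1.
\end{aligned}\right.
\end{equation}
Here $n\ge2$, $p>1$, the smooth Riemannian metric $g$ is Euclidean outside a compact set, and the data are real and supported in $B_M=\{|x|\le M\}$.

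For the flat metric, He, Witt and Yin \cite{HWY1,HWY2} identified the critical exponent $p_{\crit}(m,n)$ as the positive root of
\begin{equation}\label{pcrit}
(Q-1)p^2+(m-1-Q)p-(m+2)=0,\qquad Q=\tfrac12(m+2)n.
\end{equation}
In \cite{HWY3} they proved blowup at $p=p_{\crit}$ and settled the case $n=2$. That paper is written for $m=1$ and notes that its methods apply to all $m\in\mathbb N$. For $m=0$, \eqref{pcrit} defines the Strauss exponent.

The exponent $p_{\crit}$ is computed from the behavior of linear waves near infinity. This raises two questions. Does it survive every change of the coefficients in a compact set? If not, which geometries change it, and by how much? For $m\ge2$ we answer the first question in the negative, find the largest critical exponent that can occur, and characterize the metrics that attain it. Set
\[
p_*=1+\frac8{(m+2)n+m},\qquad \beta=\frac2{p-1}-\frac{(m+2)n+m}4 ,
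\]
so that $\beta>0$ exactly when $p<p_*$. We always assume that $p$ is energy subcritical,
\begin{equation}\label{sub}
(n-2)(p-1)<\frac8{m+2}.
\end{equation}
This includes all $p$ up to the conformal exponent $\frac{Q+3}{Q-1}$ of \cite{HWY1}, which exceeds $p_*$. Solutions are taken in $C([0,T),H^1)\cap C^1([0,T),L^2)$.

Let $P=-\Delta_g$ and $R_\pm(\tau)=(P-\tau^2\mp i0)^{-1}$. We call $g$ \emph{strongly trapping} if, for some $\chi\in C_0^\infty(\R^n)$,
\[
\sup_{\tau\ge1}\ \tau^{-k}\|\chi R_+(\tau)\chi\|_{L^2\to L^2}=\infty\qquad\text{for every }k.
\]
Let $\mathcal D_M$ be the Fr\'echet space of real smooth functions supported in $B_M$.

\begin{theorem}\label{thm1}
Let $g$ be strongly trapping and let $M$ be large enough. There is a residual set $\mathcal G\subset\mathcal D_M$ with the following property. Let $m\ge2$, $1<p<p_*$, $f\in\mathcal G$ and $f_1\in\mathcal D_M$. Then the lifespan $T_\ve$ of the solution of \eqref{eq} with data $(\ve f,\ve f_1)$ satisfies
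\[
\liminf_{\ve\to0+}\frac{\log T_\ve}{\log(1/\ve)}=\frac1\beta .
\]
In particular, the solution blows up in finite time for a sequence of $\ve$ tending to $0$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $g$ be arbitrary, $m\ge2$ and $p\ge p_*$. For every $M$ there is $\ve_0>0$ such that \eqref{eq} has a unique global solution whenever $u_0,u_1$ are supported in $B_M$ and $\|u_0\|_{H^1}+\|u_1\|_{H^1}\le\ve_0$.
\end{theorem}

\begin{theorem}\label{thm3}
Let $m\ge2$ and suppose that $g$ is not strongly trapping. Then there is $p_1<p_*$ such that the conclusion of Theorem~\ref{thm2} also holds for $p_1<p<p_*$. If $n=2$ and $g$ is nontrapping, one can take $p_1=p_{\crit}(m,2)$.
\end{theorem}

Thus \emph{the critical exponent of \eqref{eq} never exceeds $p_*$, and it equals $p_*$ if and only if $g$ is strongly trapping}. In that case small data global existence holds exactly for $p\ge p_*$. The critical power then belongs to the range of global existence, in contrast with \cite[Theorem 1.1]{HWY3}.

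\begin{remark}
The left side of \eqref{pcrit} equals $2p(p-1)\big[\frac{m+2}2(\frac1p-\frac12)-\beta\big]$. Hence
\begin{equation}\label{compare}
p>p_{\crit}(m,n)\iff \beta<\frac{m+2}2\Big(\frac1p-\frac12\Big).
\end{equation}
For $m\ge2$ we have $p_*<1+\frac2n\le2$, and so $p_*>p_{\crit}(m,n)$. For example, $p_{\crit}(2,3)=\frac{5+\sqrt{105}}{10}\approx1.525$, while $p_*=\frac{11}7\approx1.571$.
\end{remark}

\begin{remark}
A metric is strongly trapping if and only if it has quasimodes of infinite order supported in a fixed ball. One direction follows from $\varphi=R_+(\tau)(P-\tau^2)\varphi$, and the other is Lemma~\ref{quasi}. In particular, one stable closed geodesic with nonresonant Poincar\'e map is enough \cite{Ral}. Theorem~\ref{thm1} needs no symmetry of the metric or of the data.
\end{remark}

\begin{remark}
A trapped wave has amplitude $t^{-m/4}$, and the nonlinearity acts on it at the rate $t^{-m(p+1)/4}$. We assume $m\ge2$ so that this rate is integrable. We do not determine the critical exponent for real solutions when $m<2$. For complex solutions the blowup result extends to all $m>0$, including the Tricomi case $m=1$; see Remark~\ref{complex}.
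\end{remark}

For the flat equation, $L^p$--$L^q$ estimates and early existence results are due to Yagdjian \cite{Yag}, and upper bounds for the lifespan to Lin and Tu \cite{LT}. Later work adds time-dependent damping and mass terms; see \cite{Pal,LY,LG}. The effect of geometry has been studied mainly for $m=0$. Global existence above the Strauss exponent is known in low dimensions outside nontrapping obstacles \cite{HMSSZ,SSW}, on nontrapping asymptotically Euclidean manifolds \cite{SW}, and under unstable trapping \cite{Yu,LMSTW}. These results rely on local energy decay with at most a finite loss of derivatives, and they all recover the flat exponent. Such decay fails under stable trapping. Keir \cite{Keir} suggested that this failure causes nonlinear instability, and \cite{BCPS} gives numerical evidence of turbulence for a defocusing equation. We know of no earlier determination of a critical exponent under stable trapping.

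The mechanism behind Theorem~\ref{thm1} is as follows. A flat wave lives in a shell of bounded thickness. A trapped wave that leaks out at a very slow and steady rate fills a whole ball instead. For $p<2$ it therefore has a much larger $L^p$ norm than a flat wave with the same $L^2$ norm. On the other hand, the test function method \cite{MP} bounds the $L^p$ norm of every long-lived solution. The two facts are incompatible when $p<p_*$.

Two difficulties arise in making this rigorous. First, nothing is known in general about the rate of leakage. The closest linear result is \cite{DDZ}, which measures the leakage of a simple, well separated resonance. We avoid resonances and select the time scale by a maximality argument on the spectral measure. Second, the solution must be followed beyond the time at which small data theory stops. We do this by playing the energy against the $L^p$ bound.

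For $p>p_*$, Theorem~\ref{thm2} follows from $L^r$--$L^2$ estimates of the kind used in \cite{Yag}. The endpoint and Theorem~\ref{thm3} need an $L^q$ estimate with $q<2$, which we derive from Morawetz's dilation identity \cite{Mor}.

Section 2 collects resolvent bounds and the basic small data estimate. Slowly leaking waves are constructed in Section 3 and used in Section 4 to prove Theorem~\ref{thm1}. Section 5 contains the $L^q$ estimate, and Section 6 the proofs of Theorems~\ref{thm2} and~\ref{thm3}.

\section{Preliminaries}

Norms and inner products are taken with respect to the volume form of $g$, and $\|\cdot\|$ denotes the norm in $L^2$ or the operator norm on $L^2$. We write $D=\sqrt P$ and
\[
\ell=\frac m2,\qquad \nu=\frac{\ell}{2(\ell+1)},\qquad \phi(t)=\frac{t^{\ell+1}}{\ell+1},\qquad \rho(t)=M+\phi(t).
\]
Then $Q=(\ell+1)n$, $\beta=\frac2{p-1}-\frac{Q+\ell}2$ and $\rho(t)^\nu\sim\la t\ra^{\ell/2}$.

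\medskip\noindent\textbf{Resolvent bounds.} We use four known results, none of which assumes anything about trapping.
\begin{enumerate}
\item[(R1)] The limiting absorption principle (see \cite[Chapter 4]{DZ}): the operators $R_\pm(\tau):L^2_{\rm comp}\to H^2_{\rm loc}$ exist and are continuous in $\tau>0$.
\item[(R2)] The exterior estimate of Burq and Cardoso--Vodev \cite{Burq,CV}: there is $M_0$ such that, for every bounded set $\mathcal A\subset\{|x|\ge M_0\}$, one has $\|\one_{\mathcal A}R_\pm(\tau)\one_{\mathcal A}\|\le C_{\mathcal A}\tau^{-1}$ for $\tau\ge1$.
\item[(R3)] The low frequency estimate \cite{BB}: for every ball $B$, one has $\|\one_B(R_+-R_-)(\tau)\one_B\|\le C_B\tau^{n-2}$ for $0<\tau\le2$.
\item[(R4)] Kato's theorem \cite[Theorem XIII.25]{RS}: let $H$ be self-adjoint and $G$ bounded, with $\|G\one_I(H)\|^2\le C_0|I|$ for all intervals $I$. Then
\[
\int_\R\|Ge^{iyH}f\|^2dy+\sup_{\delta>0}\int_\R\|G(H-y\mp i\delta)^{-1}f\|^2dy\lesssim C_0\|f\|^2 .
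\]
\end{enumerate}
We enlarge $M_0\ge1$ so that $g$ is Euclidean on $\{|x|\ge M_0\}$, and we assume $M\ge M_0$. Stone's formula $b(D)=\frac1{\pi i}\int b(\tau)(R_+-R_-)(\tau)\,\tau\,d\tau$ gives, for bounded sets $\mathcal A$,
\begin{equation}\label{stone}
\|\one_{\mathcal A}\one_I(D)\|^2\le|I|\,\sup_{\tau\in I}\tau\|\one_{\mathcal A}(R_+-R_-)(\tau)\one_{\mathcal A}\| .
\end{equation}
For $0<\gamma<1$ define $r_\gamma\in(1,2)$ by $1/r_\gamma=1/2+\gamma/n$. Since $\|Dv\|\sim\|\nabla v\|$, the Heinz--Kato inequality, Sobolev's inequality and duality give
\begin{equation}\label{sob}
\|D^{-\gamma}F\|\lesssim\|F\|_{L^{r_\gamma}} .
\end{equation}

\medskip\noindent\textbf{The solution operator.} The solution of $\p_t^2u+t^mPu=F$ is
\begin{equation}\label{duh}
u(t)=V_1(t,D)u_0+V_2(t,D)u_1+\int_0^tW(t,s,D)F(s)\,ds,
\end{equation}
where $W(t,s,\tau)=V_2(t,\tau)V_1(s,\tau)-V_1(t,\tau)V_2(s,\tau)$ and
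\[
V_1(t,\tau)=\Phi_1(\phi(t)\tau),\qquad V_2(t,\tau)=\tau^{2\nu-1}\Phi_2(\phi(t)\tau).
\]
The functions $\Phi_1$ and $\Phi_2$ are constant multiples of $z^{1/2-\nu}J_{\nu-1/2}(z)$ and $z^{1/2-\nu}J_{1/2-\nu}(z)$. By the expansions of the Bessel functions at $0$ and $\infty$, we have $z^{2\nu}|\Phi_k'(z)|\lesssim\la z\ra^\nu$, and we can write
\begin{equation}\label{symb}
\Phi_k(z)=\operatorname{Re}\big(e^{iz}a_k(z)\big),\qquad |(z\p_z)^ja_k(z)|\le C_j\la z\ra^{-\nu}\quad(z>0).
\end{equation}
Moreover $a_k(z)=c_kz^{-\nu}+O(z^{-\nu-1})$ as $z\to\infty$. The constants $c_1,c_2\in\mathbb C$ are linearly independent over $\R$, because the Wronskian of $V_1,V_2$ is $1$. It follows that
\begin{equation}\label{W}
|W|+\la t\ra^{-\ell}\la\tau\ra^{-1}|\p_tW|\lesssim\tau^{2\nu-1}\la\phi(t)\tau\ra^{-\nu}\la\phi(s)\tau\ra^{-\nu}.
\end{equation}

Let $m\ge2$. Put $\sigma=(n-2)(p-1)/2$ if $n\ge3$, and let $\sigma>0$ be any sufficiently small number if $n=2$. By \eqref{sub}, $\sigma<\frac2{\ell+1}\le1$. Define
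\[
K(s)=1+s^{1-(\ell+1)\sigma}\quad(0<s<1),\qquad K(s)=s^{-\ell/2}\quad(s\ge1).
\]
Since $\ell(p+1)/2>1$,
\begin{equation}\label{Kint}
\int_0^\infty K(s)\la s\ra^{-\ell p/2}\,ds<\infty .
\end{equation}
For $0<s\le t$ and $1-\nu\le\gamma<1$, \eqref{W} implies
\begin{equation}\label{W2}
\la t\ra^{\ell/2}|W|+\la t\ra^{-\ell/2}\la\tau\ra^{-1}|\p_tW|\lesssim
\begin{cases}K(s)\,\tau^{-\sigma},&\tau\ge1,\\ \rho(s)^{1-\gamma-\nu}\,\tau^{-\gamma},&\tau\le1.\end{cases}
\end{equation}
Indeed, for $\tau\ge1$ the left side is $\lesssim s^{-\ell/2}\tau^{-1}$ if $s\ge1$, and $\lesssim\tau^{2\nu-1}\la\phi(s)\tau\ra^{-2\nu}$ if $s<1$. For $\tau\le1$ we use $\la\phi\tau\ra\gtrsim\rho\tau$, after replacing the last exponent $\nu$ in \eqref{W} by $\gamma-1+\nu\in[0,\nu]$.

\begin{lemma}\label{small}
Let $m\ge2$ and let $u_0,u_1\in H^1$ be supported in $B_M$. Then \eqref{eq} has a unique maximal solution. It is supported in $|x|\le\rho(t)$, and it continues as long as its $H^1$ norm stays bounded. If $\|u_0\|_{H^1}+\|u_1\|_{H^1}\le\ve$ with $\ve$ small, then
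\begin{equation}\label{decay}
\la t\ra^{\ell/2}\|u(t)\|_{H^1}+\la t\ra^{-\ell/2}\|\p_tu(t)\|\le C\ve
\end{equation}
for all $t\ge0$ if $p>p_*$, for $t\le c\,\ve^{-1/\beta}$ if $p<p_*$, and for $t\le2$ if $p=p_*$.
\end{lemma}

\begin{proof}
With $V_1$ or $V_2$ in place of $W$, the left side of \eqref{W2} is $\lesssim1+\tau^{-\gamma}$. By \eqref{sob}, the linear solution therefore satisfies \eqref{decay} for all $t$.

Choose $\gamma<1$ so close to $1$ that $\gamma>\max(\sigma,1-\nu)$ and $(\ell+1)(1-\gamma)<\ell(p+1)/2-1$. For $u$ supported in $B_{\rho(s)}$, the inequalities of H\"older and Sobolev give
\begin{equation}\label{prod}
\begin{aligned}
\big\||u|^{p-1}v\big\|_{L^{r_\sigma}}&\lesssim\|u\|_{H^1}^{p-1}\|v\|,\\
\big\||u|^{p-1}v\big\|_{L^{r_\gamma}}&\lesssim\rho(s)^{(\gamma-n(p-1)/2)_+}\|u\|_{H^1}^{p-1}\|v\| .
\end{aligned}
\end{equation}
We use the first bound for $\tau\ge1$, together with $L^{r_\sigma}\subset H^{-\sigma}$ and $W^{1,r_\sigma}\subset H^{1-\sigma}$. We use the second for $\tau\le1$, together with \eqref{sob}. Note that
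\begin{equation}\label{scale}
\rho(s)^{1-n(p-1)/2-(p+1)\nu}\sim\la s\ra^{(p-1)\beta-1}.
\end{equation}
Suppose that $u$ satisfies \eqref{decay} on $[0,T]$. By \eqref{Kint}--\eqref{scale}, the integral in \eqref{duh} with $F=|u|^p$ then satisfies \eqref{decay} with right side
\[
C'\ve^p\Lambda(T),\qquad\text{where }\ \Lambda(T)=1+\int_0^T\la s\ra^{(p-1)\beta-1}ds .
\]
In the same way, this integral is Lipschitz in $u$ for the norm $\sup_t\la t\ra^{\ell/2}\|u(t)\|$, with constant $C'\ve^{p-1}\Lambda(T)$. The contraction principle applies when $\ve^{p-1}\Lambda(T)$ is small, and this gives \eqref{decay} in the three cases.

On bounded time intervals the left side of \eqref{W2} is $\lesssim K(s)\la\tau\ra^{-\sigma}$ for all $\tau$. The first bound in \eqref{prod}, which needs no support condition, then gives local existence for large data, uniqueness and continuation. The iteration preserves the support by finite propagation speed.
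\end{proof}

\section{Slowly leaking linear waves}

Throughout this section $g$ is strongly trapping.

\begin{lemma}\label{quasi}
There is a ball $B=B_{M_1}$, $M_1\ge M_0$, such that for every integer $j\ge2$ there are $\lambda_j\ge j+4$ and $\varphi_j\in H^2$, supported in $B$, with $\|\varphi_j\|=1$ and $\|(P-\lambda_j^2)\varphi_j\|\le\lambda_j^{-j^3}$.
\end{lemma}

\begin{proof}
Take $M_1$ so that $B'=B_{M_1-3}$ contains $B_{M_0}$ and the support of the cut-off in the definition of strong trapping. Let $\mathcal A=B_{M_1}\setminus B'$, and let $\chi\in C_0^\infty(B_{M_1-1})$ equal $1$ on $B_{M_1-2}$. For $w=R_\pm(\tau)f$ with $\|f\|=1$ and $\tau\ge1$, Caccioppoli's inequality gives
\[
\|(P-\tau^2)\chi w\|\lesssim1+\tau\|\one_{\mathcal A}w\| .
\]
Put $a=\|\one_{B'}R_+\one_{B'}\|$ and $a'=\|\one_{\mathcal A}R_+\one_{B'}\|=\|\one_{B'}R_-\one_{\mathcal A}\|$. A suitable $f$ supported in $B'$ makes the ratio $\|(P-\tau^2)\chi w\|/\|\chi w\|$ at most $C\tau(1+a')/a$. By (R2), a suitable $f$ supported in $\mathcal A$ makes it at most $C/a'$. If $a\ge1$, one of these two numbers is $\lesssim\tau a^{-1/2}$. Since $a$ is not polynomially bounded in $\tau$, the lemma follows.
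\end{proof}

From now on $M\ge M_1+1$ and $J_j=[\lambda_j-1,\lambda_j+1]$. The next lemma selects a scale $S_j$ at which a trapped wave leaks out. It also defines the set $\mathcal G$.

\begin{lemma}\label{select}
There are numbers $S_j\to\infty$ and $\alpha_j>0$, intervals $I_j\subset J_j$, and a residual set $\mathcal G\subset\mathcal D_M$ such that:
\begin{enumerate}
\item[\rm(i)] $\lambda_j=S_j^{o(1)}$, $\alpha_j=S_j^{o(1)}$ and $|I_j|=S_j^{-1+o(1)}$ as $j\to\infty$;
\item[\rm(ii)] $\|\one_B\one_I(D)\|\le2\lambda_j^{-j}\alpha_j$ for every interval $I\subset J_j$ with $|I|\le1/S_j$;
\item[\rm(iii)] if $f\in\mathcal G$, then $\|\one_{I_j}(D)f\|\ge\alpha_j$ for infinitely many $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $j$, write $\lambda=\lambda_j$ and $L_0=\lambda^{j^3}$, and set
\[
\omega(L)=\sup\{\|\one_B\one_I(D)\|:\ I\subset J_j\text{ an interval},\ |I|=1/L\}.
\]
If $I$ has center $\lambda$ and length $1/L_0$, then $\|\varphi_j-\one_I(D)\varphi_j\|\le2/\lambda$. Hence $\omega(L_0)\ge\frac12$. By (R1) and \eqref{stone}, $\omega(L)=O(L^{-1/2})$ as $L\to\infty$, so $L^{1/j}\omega(L)$ is bounded. Choose $L\ge L_0$ and $I_j\subset J_j$ of length $1/L$ such that $\omega_j=\|\one_B\one_{I_j}(D)\|$ satisfies
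\[
L^{1/j}\omega_j\ge\tfrac12\sup_{L'\ge L_0}(L')^{1/j}\omega(L').
\]
Then $\frac14L^{-1/j}\le\omega_j\le1$. Put $S_j=\lambda^{2j^2}L$ and $\alpha_j=\lambda^{-j}\omega_j$. Since $\lambda^{2j^2}\le L^{2/j}$, (i) holds. The choice of $L$ gives $\omega(S_j)\le2\lambda^{-2j}\omega_j$, which is (ii).

For (iii), take a real unit vector $v$ in the range of $\one_{I_j}(D)$ with $\|\one_Bv\|\ge\omega_j/2$. Fix $0\le\chi\in\mathcal D_M$ equal to $1$ on $B$. Then
\[
\|\one_{I_j}(D)\chi v\|\ge\la\chi v,v\ra\ge\omega_j^2/4 .
\]
Elliptic regularity, (R2) and \eqref{stone} give, with constants independent of $j$,
\[
\|\chi v\|_{H^{2k}}\le C_k\sum_{i\le k}\|\one_{B_{M+1}}P^iv\|\le C_k'\lambda^{2k}(\omega_j+L^{-1/2})\le C_k''\lambda^{2k}\omega_j .
\]
So the map $f\mapsto\alpha_j^{-1}\one_{I_j}(D)f$ from $(\mathcal D_M,\|\cdot\|_{H^{2k}})$ to $L^2$ has norm at least $c_k\lambda_j^{j-2k}$. This tends to infinity for every $k$, so these maps are not equicontinuous on $\mathcal D_M$. By the Banach--Steinhaus theorem, $\sup_j\alpha_j^{-1}\|\one_{I_j}(D)f\|=\infty$ for all $f$ in a residual set.
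\end{proof}

A function whose spectrum lies in a short interval is uniformly small far from the origin.

\begin{lemma}\label{point}
Let $f\in L^2$ be supported in $B_M$, let $I\subset J_j$ be an interval, and let $|b|\le\one_I$. Then
\[
|\nabla^ib(D)f(x)|\le C\lambda_j^C|I|^{1/2}|x|^{-\frac{n-1}2}\|f\|\qquad(|x|\ge M+3,\ 0\le i\le2).
\]
\end{lemma}

\begin{proof}
Let $\mathcal A=B_{M+2}\setminus B_M$ and $w_\pm=R_\pm(\tau)f$. By (R2), we may apply (R4) with $H=P$ and $G=\one_{\mathcal A}\one_{[1,\infty)}(P)$. The operator $(P-\tau^2)^{-1}\one_{[0,1)}(P)$ has norm at most $1$ for $\tau\in J_j$. Therefore
\[
\int_{J_j}\|\one_{\mathcal A}w_\pm\|^2d\tau\lesssim\|f\|^2 .
\]
Let $\chi\in C_0^\infty(B_{M+2})$ equal $1$ on $B_{M+1}$, and let $R^0_\pm$ be the flat resolvents. Then $(1-\chi)w_\pm=R_\pm^0(\tau)[\Delta,\chi]w_\pm$. For $|x-y|\ge1$ and $\tau\ge1$, the kernel of $R^0_\pm(\tau)$ and its derivatives up to order three are $O(\tau^C|x-y|^{-(n-1)/2})$. After one integration by parts we obtain
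\[
|\nabla^iw_\pm(x)|\lesssim\tau^C|x|^{-(n-1)/2}\|\one_{\mathcal A}w_\pm\|\qquad(|x|\ge M+3).
\]
Stone's formula and the Cauchy--Schwarz inequality finish the proof.
\end{proof}

We can now construct a test function that sees a substantial part of a linear wave and has nearly the smallest possible supremum. We write $\av$ for the average over $t\in[T,2T]$.

\begin{lemma}\label{test}
Let $m>0$, $f\in\mathcal G$, $f_1\in\mathcal D_M$ and $0<\delta<\frac14$. Put $v(t)=V_1(t,D)f+V_2(t,D)f_1$. Along a sequence $T\to\infty$ there are numbers $\mu\ge2$ with $\mu=T^{o(1)}$, and real functions $\Theta\in C([T,2T],H^2)$, such that, with $S=\phi(T)$,
\begin{gather}
\|\Theta\|\lesssim S^{-\nu},\qquad \|(P-\mu^2)\Theta\|\lesssim S^{-\nu-1/2},\qquad \|P\Theta\|_{L^\infty}\lesssim S^{-\nu-n/2+n\delta},\label{t1}\\
\av\la v,P\Theta\ra\ge S^{-2\nu-o(1)}.\label{t2}
\end{gather}
\end{lemma}

\begin{proof}
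Let $j$ run through the indices in Lemma~\ref{select}(iii). Define $T$ by $\phi(T)=S_j$, and pick $\mu\in I_j$. Let $\chi\in C_0^\infty(B_2)$ equal $1$ on $B_1$, and set
\[
\Psi=\one_{I_j}(D)v,\qquad \chi_S(x)=\chi(S^{\delta-1}x),\qquad \Theta=(1-\chi_S)\Psi .
\]
By \eqref{symb} and \eqref{sob}, $\|v\|\lesssim S^{-\nu}$ on $[T,2T]$. Hence $\|\Theta\|\lesssim S^{-\nu}$ and
\[
\|(P-\mu^2)\Theta\|\lesssim\lambda_j\big(|I_j|+S^{\delta-1}\big)S^{-\nu}.
\]
Lemma~\ref{point} gives
\begin{equation}\label{far}
|\nabla^i\Psi(t,x)|\le S^{-\nu-1/2+o(1)}|x|^{-\frac{n-1}2}\qquad(|x|\ge M+3,\ i\le2).
\end{equation}
Since $\Theta$ is supported in $|x|\ge S^{1-\delta}$, \eqref{t1} follows.

To prove \eqref{t2}, use the asymptotics of $a_k$ to write
\[
\Psi=\phi^{-\nu}\operatorname{Re}\big(e^{i\phi D}h\big)+O_{L^2}(S^{-\nu-1}),\qquad h=\one_{I_j}(D)\big(c_1D^{-\nu}f+c_2D^{\nu-1}f_1\big).
\]
The functions $f,f_1$ are real and $c_1,c_2$ are independent over $\R$. Thus $\alpha_j/\lambda_j\lesssim\|h\|\lesssim1$, and in particular $\|h\|=S^{o(1)}$. Since $\av e^{2i\phi\tau}=O(1/S)$ for $\tau\ge1$,
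\begin{equation}\label{main}
\av\la v,\Psi\ra=\av\|\Psi\|^2\gtrsim S^{-2\nu}\|h\|^2 .
\end{equation}

We claim that
\begin{equation}\label{near}
\av\|\chi_S\Psi\|=o\big(S^{-\nu}\|h\|^2\big).
\end{equation}
Split $I_j$ into disjoint intervals $I$ with $\frac1{2S}\le|I|\le\frac1S$. Take a Schwartz function $\psi$ with $\hat\psi$ compactly supported and $|\psi|\ge1$ on $[1,2^{\ell+1}]$. The Fourier transforms in $y$ of the functions $\psi(y/S)\one_Be^{iyD}\one_I(D)h$ have boundedly overlapping supports. By Plancherel's theorem and Lemma~\ref{select}(ii),
\[
\av\|\one_Be^{i\phi D}h\|^2\lesssim\sum_I\|\one_B\one_I(D)\|^2\|\one_I(D)h\|^2\lesssim\lambda_j^{-2j}\alpha_j^2\|h\|^2\lesssim\lambda_j^{2-2j}\|h\|^4 .
\]
On $B_{M+3}\setminus B$, the $L^2$ norm of $\Psi$ is $\lesssim|I_j|^{1/2}S^{-\nu}$, by (R2) and \eqref{stone}. On $M+3\le|x|\le2S^{1-\delta}$ it is at most $S^{-\nu-\delta/2+o(1)}$, by \eqref{far}. This proves \eqref{near}.

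By \eqref{main} and \eqref{near}, $\av\la v,\Theta\ra\gtrsim S^{-2\nu}\|h\|^2$. Since $\la v,P\Theta\ra=\mu^2\la v,\Theta\ra+O(S^{-2\nu-1/2})$, we obtain \eqref{t2}.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}

Lemma~\ref{small} gives $T_\ve\ge T_0:=c\,\ve^{-1/\beta}$, so only the upper bound remains. Fix $0<\eta<\min(1,\beta/2)$, and apply Lemma~\ref{test} with $\delta=\eta/(2Q)$. For $T$ in the resulting sequence, put
\[
\ve=T^{-\beta+\eta},\qquad\text{so that}\qquad T_0=c\,T^{1-\eta/\beta}.
\]
We show that $T_\ve\le4T$ if $\eta$ is small and $T$ is large. Letting $\eta\to0$ then proves the theorem.

Suppose instead that the solution $u$ exists on $[0,4T]$. Below, constants $C$ in exponents do not depend on $\eta$.

\medskip\noindent\textbf{Step 1. An upper bound for $\int|u|^p$}\medskip

Let $0\le\zeta\in C_0^\infty((\frac14,2))$ equal $1$ on $[\frac12,1]$, and let $1\le t\le2T$. Test the equation with $\zeta(s/t)^{2p'}$, where $p'=p/(p-1)$. Since $u(s)$ is supported in $B_{\rho(s)}$, H\"older's inequality gives
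\[
X:=\iint|u|^p\zeta^{2p'}\lesssim t^{-2}\iint|u|\zeta^{2p'-2}\lesssim t^{-2+(Q+1)/p'}X^{1/p}.
\]
Hence
\begin{equation}\label{apriori}
\int_{t/2}^t\|u(s)\|_{L^p}^p\,ds\lesssim t^{Q+1-2p'},\qquad \av\|u\|_{L^1}\lesssim T^{Q-\frac2{p-1}} .
\end{equation}

\medskip\noindent\textbf{Step 2. The energy after time $T_0$}\medskip

Let $\mathcal E(t)=\sup_{s\le t}\big(\|\p_su(s)\|^2+s^m\|\nabla u(s)\|^2\big)$. We claim that for every $\delta_0>0$
\begin{equation}\label{pot}
\int|u(t)|^{p+1}\le\delta_0\,\mathcal E(t)+C_{\delta_0}t^{-2\beta-\ell-2}\qquad(1\le t\le2T).
\end{equation}
Rescale by setting $U(s,x)=t^{2/(p-1)}u(ts,t^{\ell+1}x)$ for $\frac12\le s\le1$, and put $Z^2=t^{2\beta+\ell+2}\mathcal E(t)$. In Euclidean norms, $\sup_s\|\nabla_{s,x}U\|\lesssim Z$, and $\iint|U|^p\lesssim1$ by \eqref{apriori}. After adjusting $\delta_0$, the claim becomes
\begin{equation}\label{pot2}
\int|U(1)|^{p+1}dx\lesssim\delta_0Z^2+C_{\delta_0}.
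\end{equation}

For $0<h\le\frac12$, let $U_1(x)$ be the mean of $U$ over $[1-h,1]\times(x+B_h)$, and let $U_2=U(1)-U_1$. Then
\[
\|U_1\|_{L^p}^p\lesssim h^{-1},\qquad \|U_1\|_{L^\infty}\lesssim h^{-\frac{n+1}p},\qquad \|U_2\|\lesssim hZ,\qquad\|\nabla U_2\|\lesssim Z.
\]
By the Gagliardo--Nirenberg inequality,
\[
\int|U(1)|^{p+1}dx\lesssim h^{-1-\frac{n+1}p}+Z^{p+1}h^d,\qquad d=p+1-\frac{n(p-1)}2>0 .
\]
Choose $h=\min\{\frac12,(\delta_0Z^{1-p})^{1/d}\}$. The second term is then at most $\delta_0Z^2$. The first is at most $C_{\delta_0}(1+Z^a)$, where $a=(p-1)(p+n+1)/(pd)$. The inequality $a<2$ is equivalent to $n(p-1)<p+1$, which holds because $p<1+\frac2n$. Young's inequality now gives \eqref{pot2}.

By \eqref{decay}, $\mathcal E(T_0)\lesssim\ve^2T_0^\ell$. Also $T_0^{-2\beta}\lesssim\ve^2$. We integrate the identity
\[
\frac d{dt}\Big(\frac12\|\p_tu\|^2+\frac{t^m}2\|\nabla u\|^2-\int\frac{|u|^pu}{p+1}\Big)=\ell\,t^{m-1}\|\nabla u\|^2
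\]
from $T_0$ and use \eqref{pot} with a fixed small $\delta_0$. This yields
\[
\mathcal E(t)\le C\ve^2T_0^\ell+C\int_{T_0}^t\mathcal E(s)\,\frac{ds}s\qquad(T_0\le t\le2T).
\]
By Gronwall's inequality, $\mathcal E(t)\lesssim\ve^2T_0^\ell(t/T_0)^C$. Together with \eqref{decay}, this gives
\begin{equation}\label{grad}
\|\nabla u(t)\|\lesssim\ve\la t\ra^{-\ell/2}T^{C\eta}\qquad(0\le t\le2T).
\end{equation}

\medskip\noindent\textbf{Step 3. High frequencies evolve almost linearly}\medskip

Let $w=u-\ve v$, $F=|u|^p$ and $\Pi=\one_{[1,\infty)}(D)$. We have $\la F,\Pi h\ra=\la\nabla F,\nabla P^{-1}\Pi h\ra$ and $\|P^{-1}\Pi h\|_{H^2}\lesssim\|h\|$. Hence
\[
\|\Pi F\|\lesssim\|\nabla F\|_{L^{r_\sigma}}\lesssim\|u\|_{L^{n(p-1)/\sigma}}^{p-1}\|\nabla u\| .
\]
For $n\ge3$ the right side is $\lesssim\|\nabla u\|^p$. For $n=2$ it is $\lesssim\rho(t)^\sigma\|\nabla u\|^p$, and we take $\sigma\le\eta$. In both cases \eqref{W2}, \eqref{Kint} and \eqref{grad} give
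\[
\|\Pi w(t)\|\lesssim\ve^pT^{-\ell/2+C\eta}\qquad(T\le t\le2T).
\]
Since $\mu\ge2$, we have $\|(1-\Pi)\Theta\|\le\|(P-\mu^2)\Theta\|$. By \eqref{t1} and \eqref{grad},
\begin{equation}\label{err}
|\la w,P\Theta\ra|\le\|\Pi w\|\,\|P\Theta\|+\|Dw\|\,\|(1-\Pi)\Theta\|\lesssim\ve\,T^{-\ell+C\eta}\big(\ve^{p-1}+S^{-1/2}\big).
\end{equation}

\medskip\noindent\textbf{Step 4. The contradiction}\medskip

By \eqref{apriori} and \eqref{t1},
\[
\av|\la u,P\Theta\ra|\lesssim T^{Q-\frac2{p-1}}\,T^{-\frac\ell2-\frac Q2+Q\delta}=T^{-\ell-\beta+\eta/2}=\ve\,T^{-\ell-\eta/2}.
\]
Since $\ve v=u-w$, this bound, \eqref{t2} and \eqref{err} give
\[
T^{-o(1)}\lesssim T^{-\eta/2}+T^{C\eta}\big(T^{-(p-1)\beta/2}+T^{-(\ell+1)/2}\big).
\]
For small $\eta$ this fails as $T\to\infty$. Theorem~\ref{thm1} is proved.\qed

\begin{remark}\label{complex}
Let $m>0$ be arbitrary and $1<p<p_*$. Consider complex data supported in $B_M$ whose imaginary part is $(\ve f,\ve f_1)$, with $f\in\mathcal G$ and any fixed $\ve>0$. A global solution supported in $|x|\le\rho(t)$ would have $\operatorname{Im}u=\ve v$ and would satisfy \eqref{apriori}. Lemma~\ref{test} would then give $\ve\le T^{-\beta+Q\delta+o(1)}$, which is false for small $\delta$. So no such solution exists. For $m=1$ and $n\ge3$ we have $p_*=\frac{3n+9}{3n+1}<2$, and thus $p_*>p_{\crit}(1,n)$ by \eqref{compare}.
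\end{remark}

\section{$L^q$ estimates for the linear equation with $q<2$}

Fix $q\in(1,2)$ and $\gamma\in(1-\nu,1)$. Write $\kappa=\frac1q-\frac12$ and $r=r_\gamma$. With $B'=B_{M_0+1}$, put
\[
A(N)=(1+N^{-2})\sup_{N/2\le\tau\le2N}\tau\|\one_{B'}(R_+-R_-)(\tau)\one_{B'}\| .
\]
This quantity bounds the time that a wave of frequency $N$ spends where $g$ is not flat. By (R3), $A(N)\lesssim1/N$ for $N\le1$, for every metric.

\begin{lemma}\label{mor}
Let $F\in L^2$ be supported in $B_\rho$, where $\rho\ge M$. Let $b$ range over a bounded subset of $C_0^\infty([\frac12,2])$, and put $d=\rho+N^{-1}+A(N)$. Then, for all $y\in\R$ and $S>0$,
\[
\|e^{iyD}b(D/N)F\|_{L^q(B_S)}\lesssim S^{n\kappa}\min(1,d/S)^\kappa\,N^\gamma\|F\|_{L^r}.
\]
\end{lemma}

\begin{proof}
We may assume $y\ge0$ and $N^\gamma\|F\|_{L^r}=1$. Put $h=b(D/N)F$. By \eqref{sob}, $\|h\|\lesssim1$, and H\"older's inequality gives the bound $S^{n\kappa}$. It remains to gain the factor $(d/S)^\kappa$.

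We first localize $h$. Write $b(\tau)=\int_0^\infty\tilde b(\xi)\cos(\xi\tau)\,d\xi$, and let $b_Y$ be the same integral over $\xi\ge Y$, where $Y\ge1$. Then $|b_Y(\tau)|\lesssim Y^{-2}\la\tau\ra^{-1}$. By finite propagation speed, $h=b_Y(D/N)F$ on $\{|x|>\rho+Y/N\}$. By \eqref{sob}, the $L^2$ norm of $h$ on this set is $\lesssim Y^{-2}$. Summing over dyadic $Y$, and arguing in the same way for $\tau^{\pm1}b(\tau)$, we get
\[
\|\la x\ra D^ih\|\lesssim N^id\qquad(i=-1,0,1).
\]

The function $z(y)=e^{iyD}D^{-1}h$ solves $\p_y^2z=\Delta_gz$. Let $e=\frac12(|\p_yz|^2+|\nabla z|_g^2)$ be its energy density. Then $\int e\lesssim1$ and $\|z\|\lesssim1/N$. By Caccioppoli's inequality,
\[
\|\la x\ra\nabla z(0)\|^2\lesssim\|\la x\ra D^{-1}h\|\,\|\la x\ra Dh\|+\|D^{-1}h\|^2\lesssim d^2 .
\]
Hence $\int|x|e(0)\lesssim d$, and the energy inequality outside light cones gives
\begin{equation}\label{outer}
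\int(|x|-M-y)_+\,e(y)\le\int(|x|-M)_+\,e(0)\lesssim d .
\end{equation}

Now let $\mathcal M(y)=-\operatorname{Re}\int\p_y\bar z\,\big(x\cdot\p_xz+\frac{n-1}2z\big)$. Since $g$ is flat outside $B_{M_0}$, the dilation identity takes the form
\[
\mathcal M'(y)=\int e+O\Big(\int_{B_{M_0}}e\Big),\qquad\text{and}\qquad|\mathcal M(y)|\le\int|x|\,e+C(1+N^{-1}).
\]
By Caccioppoli's inequality, \eqref{stone} and (R4),
\[
\int_\R\int_{B_{M_0}}e\lesssim\int_\R\Big(\|\one_{B'}\p_yz\|^2+(1+N^2)\|\one_{B'}z\|^2+N^{-2}\|\one_{B'}Pz\|^2\Big)dy\lesssim A(N).
\]
Integrating the identity gives $\int(y-|x|)e(y)\le Cd$. With \eqref{outer}, this shows that
\[
\int\varpi\,|e^{iyD}h|^2\lesssim d,\qquad\text{where }\ \varpi=d+\big||x|-y\big| .
\]
Since $\kappa<\frac12$, we have $\|\varpi^{-1/2}\|_{L^{1/\kappa}(B_S)}\lesssim S^{(n-1)\kappa}d^{\kappa-1/2}$. H\"older's inequality completes the proof.
\end{proof}

\begin{lemma}\label{Lq}
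Let $0<\theta\le\kappa$ and $\theta<\gamma-1+\nu$. Let $1\le s\le t$, and let $F\in L^2$ be supported in $B_{\rho(s)}$. Then, for every metric,
\begin{equation}\label{Lqest}
\|W(t,s,D)F\|_{L^q}\lesssim\rho(t)^{n\kappa-\nu}\rho(s)^{1-\gamma-\nu}\bigg[\Big(\frac{\rho(s)}{\rho(t)}\Big)^\theta+\rho(s)^{\gamma-1}\bigg]\|F\|_{L^r}.
\end{equation}
Suppose in addition that $A(N)\lesssim N^k$ for $N\ge1$, where $k\ge0$ and $k\theta<1-\gamma$. Then the term $\rho(s)^{\gamma-1}$ can be omitted.
\end{lemma}

\begin{proof}
Write $\rho=\rho(s)$ and $S=\rho(t)$. The function $W(t,s,D)F$ is supported in $B_S$. Take a dyadic partition of unity $\sum_N\psi(\tau/N)=1$ with $\psi\in C_0^\infty([\frac12,2])$. By \eqref{symb}, $\psi(\tau/N)W(t,s,\tau)$ is a sum of four terms
\[
S^{-\nu}N^{\nu-1}\la\rho N\ra^{-\nu}\,e^{iy\tau}b(\tau/N),\qquad y=\pm\phi(t)\pm\phi(s),
\]
with $b$ in a fixed bounded subset of $C_0^\infty([\frac12,2])$. By Lemma~\ref{mor}, the left side of \eqref{Lqest} is
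\[
\lesssim S^{n\kappa-\nu}\rho^{1-\gamma-\nu}\|F\|_{L^r}\sum_N\frac{(\rho N)^{\gamma-1+\nu}}{\la\rho N\ra^{\nu}}\min\Big(1,\frac{\rho+N^{-1}+A(N)}S\Big)^\theta .
\]
For $N\le1$ we have $A(N)\lesssim1/N$. Since $\theta<\gamma-1+\nu$ and $\gamma<1$, these terms sum to $O((\rho/S)^\theta)$. The terms with $N>1$ always sum to $O(\rho^{\gamma-1})$. Under the additional hypothesis their sum is $\lesssim(\rho/S)^\theta\sum_{N>1}N^{\gamma-1+k\theta}\lesssim(\rho/S)^\theta$.
\end{proof}

\section{Proofs of Theorem~\ref{thm2} and Theorem~\ref{thm3}}

For $p>p_*$, Theorem~\ref{thm2} is contained in Lemma~\ref{small}. So let $p\le p_*$, and let the data have size $\ve$. Since $p_*<1+\frac2n$, we can choose $\gamma$ with
\[
\max\Big(1-\nu,\frac{n(p_*-1)}2\Big)<\gamma<1 .
\]
Set $q=p\,r_\gamma$. Then $1<q<2$ and $pn\kappa=\gamma-\frac{n(p-1)}2$. Let $u$ be the maximal solution and put
\[
Y(t)=t^\beta\rho(t)^{\nu-n\kappa}\|u(t)\|_{L^q}\qquad(t\ge1).
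\]
This function is continuous, and $Y\lesssim\ve$ on $[1,2]$ by Lemma~\ref{small}.

It suffices to show that $Y$ stays bounded. Indeed, $(p-1)/q=\gamma/n-\kappa<\gamma/n$. So on bounded time intervals
\[
\big\||u|^p\big\|\lesssim\big\||u|^{p-1}\big\|_{L^{n/\gamma}}\|u\|_{H^1}\lesssim\|u\|_{L^q}^{p-1}\|u\|_{H^1}.
\]
The energy inequality for $t\ge1$ and Gronwall's inequality then keep $\|u\|_{H^1}$ finite.

Let $\zeta(t)$ be smooth, equal to $0$ for $t\le1$ and to $1$ for $t\ge2$. Then
\[
\zeta u(t)=\int_1^tW(t,s,D)\big(\zeta|u|^p+2\zeta'\p_su+\zeta''u\big)(s)\,ds .
\]
The last two source terms are supported in $1\le s\le2$ and are $O(\ve)$ in $L^r$. For the first we use $\||u|^p\|_{L^r}=\|u\|_{L^q}^p$ and \eqref{scale}. There are three cases.

\medskip\noindent\textbf{Case I. $p=p_*$ and $g$ is arbitrary}\medskip

Here $\beta=0$. For small $\theta>0$, Lemma~\ref{Lq} gives
\[
Y(t)\lesssim\ve+\int_1^t\Big[\Big(\frac st\Big)^{(\ell+1)\theta}+s^{-(\ell+1)(1-\gamma)}\Big]Y(s)^p\,\frac{ds}s\lesssim\ve+\sup_{s\le t}Y(s)^p .
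\]
For small $\ve$, a continuity argument yields $Y\lesssim\ve$. This completes the proof of Theorem~\ref{thm2}.

\medskip\noindent\textbf{Case II. $p<p_*$ and $g$ is not strongly trapping}\medskip

Now $A(N)\lesssim N^k$ for $N\ge1$ and some $k\ge0$. Suppose that $\theta$ satisfies
\begin{equation}\label{theta}
\frac\beta{\ell+1}<\theta\le\kappa,\qquad\theta<\gamma-1+\nu,\qquad k\theta<1-\gamma .
\end{equation}
Then the second part of Lemma~\ref{Lq} gives
\[
Y(t)\lesssim\ve+\int_1^t\Big(\frac st\Big)^{(\ell+1)\theta-\beta}Y(s)^p\,\frac{ds}s\lesssim\ve+\sup_{s\le t}Y(s)^p,
\]
and again $Y\lesssim\ve$. As $p\to p_*$ with $\gamma$ fixed, $\beta$ tends to $0$ while $\kappa$ has a positive limit. So \eqref{theta} can be satisfied for all $p$ in an interval $(p_1,p_*)$.

\medskip\noindent\textbf{Case III. $n=2$, $g$ is nontrapping and $p_{\crit}(m,2)<p<p_*$}\medskip

The nontrapping estimate $\|\one_{B'}R_\pm(\tau)\one_{B'}\|\lesssim\tau^{-1}$ for $\tau\ge1$ \cite{Vai} lets us take $k=0$. For $n=2$, the left side of \eqref{pcrit} equals $-2p$ at $p=\frac{m+2}{m+1}$. Thus $p_{\crit}(m,2)>\frac{m+2}{m+1}$. Together with \eqref{compare}, this shows that
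\[
\frac\beta{\ell+1}<\frac1p-\frac12<\nu .
\]
As $\gamma\to1$ we have $r_\gamma\to1$ and $\kappa\to\frac1p-\frac12$. Hence \eqref{theta} holds with $\theta=\kappa$ when $\gamma$ is close to $1$, and the argument of Case II applies. Theorem~\ref{thm3} is proved.\qed

\end{document}
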